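\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Quantization without detailed balance]{Half-integer quantization of currents without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

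\begin{abstract}
We remove the hypothesis of detailed balance from the Pumping Quantization Theorem of Chernyak, Klein and Sinitsyn. The pumped current is then quantized in half-integers. We determine the values that occur and the protocols for which quantization holds. For a generic protocol, the only alternative is exponential divergence at an explicit rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A small machine with finitely many states, in contact with a heat bath, is commonly modeled by a master equation $\dot\rho=\tau_DH\rho$ on a graph. The operator $H$ depends on the inverse temperature $\beta$ and on control parameters that are cycled with period $\tau_D$. Cycling the parameters pumps probability around the graph. Chernyak, Klein and Sinitsyn \cite[Thm.~A]{CKS} proved that if one lets $\tau_D\to\infty$ and then $\beta\to\infty$, the current pumped by a robust protocol becomes an integral homology class.

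Their theorem requires the rates to satisfy detailed balance at every instant. This excludes a motor working against a load, an enzyme consuming fuel and a turnstile under bias. Such systems carry a steady current, and the pumped current is what remains when the steady part is subtracted. The aim of this paper is to find its low temperature limit. Two things change. The quantum becomes $\frac12$, and the set of parameters that a protocol must avoid can acquire an interior.
\medskip

To state the results, let $\Gamma$ be a finite connected graph. Each edge carries two {\it arcs}, its two orientations. An arc $e$ runs from $e_-$ to $e_+$, and its reverse is $\bar e$. Fix a set $A$ of allowed arcs, at least one on each edge, along which every vertex can be reached from every other. A particle crosses $e\in A$ at the rate
\[
k_e=\exp\beta(E_{e_-}-W_e).
\]
The well energies $E\in\R^{\Gamma_0}$ are arbitrary. The barrier energies $W$ range over an affine subspace $\cW\subset\R^A$. We assume only that $\cW$ is preserved by {\it raising an edge}, that is, by adding one real number to the barriers of the arcs on that edge. The space of parameters is
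\[
\cM=\R^{\Gamma_0}\times\cW .
\]
The setting of \cite{CKS} is the case in which all arcs are allowed and $W_e=W_{\bar e}$. Prescribing other values for $W_e-W_{\bar e}$ gives a constant load. The choice $\cW=\R^A$ gives an arbitrary irreducible Markov chain.

Let $L\cM$ be the space of smooth loops in $\cM$, with the $C^\infty$ topology. For $\gamma\in L\cM$, let $Q_{\tau_D,\beta}(\gamma)\in H_1(\Gamma;\R)$ be the average current per period. Let $J^{\rm ss}$ be the steady current at frozen parameters. The {\it pumped current} is
\begin{equation}\label{eq:pumped}
Q_\beta(\gamma)=\lim_{\tau_D\to\infty}\Big(Q_{\tau_D,\beta}(\gamma)-\tau_D\int_0^1J^{\rm ss}(\gamma(t))\,dt\Big).
\end{equation}
Under detailed balance $J^{\rm ss}=0$, and $Q_\beta$ is the analytic current map of \cite{CKS}.

\begin{defn}[cf.\ \cite{CKS}]
A loop is {\it intrinsically robust} if $Q=\lim_{\beta\to\infty}Q_\beta$ exists and takes a single value on some neighborhood of it in $L\cM$. We write $\check L\cM$ for the set of such loops.
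\end{defn}

For $S\subset A$ put $W(S)=\sum_{e\in S}W_e$. A {\it circuit} is a closed directed path $C\subset A$ without repeated vertices. It is {\it balanced} if its reverse $\bar C$ lies in $A$ and $W(\bar C)=W(C)$ for all $W\in\cW$. Recall that the first homology of $\Gamma$ is the direct sum of that of its {\it blocks}: the loop edges, the bridges and the maximal $2$-connected pieces.

\begin{bigthm}[Pumping Quantization Theorem]\label{thm:PQT}
For every $\gamma\in\check L\cM$,
\[
Q(\gamma)\in\tfrac12H_1(\Gamma;\Z).
\]
If all arcs are allowed, the image of $Q$ is exactly $\bigoplus_B\Lambda_B$. Here $B$ runs over the blocks other than loop edges, and
\[
\Lambda_B=\begin{cases}H_1(B;\Z)&\text{if every circuit in $B$ is balanced,}\\ \tfrac12H_1(B;\Z)&\text{otherwise.}\end{cases}
\]
\end{bigthm}

\begin{rem}
When every circuit is balanced we recover \cite[Thm.~A]{CKS}. Any nonzero load around a circuit of length at least two produces half-integers. The theorem can also be read without a subtraction. Reversing the protocol preserves the steady part of \eqref{eq:pumped} and changes the sign of $Q_\beta$. So the average currents of $\gamma$ and of its reverse differ, in the limit, by an integral class.
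\end{rem}

The intrinsically robust loops have a combinatorial description. Choose one allowed arc out of each vertex other than $y$. If the chosen set contains no circuit, it is a {\it tree rooted at $y$}. Let $\cT_y$ be the set of these. If it contains exactly one circuit, this circuit is unbalanced, and the arcs lead from $x$ to it, we call the set a {\it rotor}. Let $\cS_{xy}$ be the set of these. Put
\[
m_y=\min_{T\in\cT_y}W(T),\quad V_y=E_y+m_y,\quad V=\min_yV_y,\quad U_y=V_y-V.
\]
A tree that attains $m_y$ is {\it minimal}, and a vertex with $U_y=0$ is {\it dominant}. For $x\ne y$ put
\[
\eta_{xy}=m_y-\min_{S\in\cS_{xy}}W(S),\qquad \phi_{xy}=\eta_{xy}-U_x-2U_y,\qquad \phi=\max_{x\ne y}\phi_{xy},
\]
with the value $-\infty$ when there are no rotors.

\begin{defn}
A point of $\cM$ is {\it robust} if the following conditions hold.
\begin{enumerate}
\item[(R1)] $\phi<0$.
\item[(R2)] If $x,y$ are dominant, all minimal trees rooted at $y$ contain the same path from $x$ to $y$. We regard this path as a $1$-chain $P_{xy}$ and set
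\[
q_{xy}=\tfrac12(P_{xy}-P_{yx}).
\]
\item[(R3)] If $x,y,z$ are dominant, then $q_{xy}+q_{yz}+q_{zx}=0$.
\end{enumerate}
The set of robust points is $\check\cM$. Its complement $\check\cD$ is the {\it discriminant}.
\end{defn}

\begin{bigthm}[Representability Theorem]\label{thm:rep}
A loop is intrinsically robust if and only if it avoids the discriminant. That is, $\check L\cM=L\check\cM$.
\end{bigthm}

Write $\check\cD=\cD_0\cup\cD_2$, where $\cD_0=\{\phi\ge0\}$ and $\cD_2$ is the set on which (R2) or (R3) fails.

\begin{bigthm}[Discriminant Theorem]\label{thm:disc}
Both $\cD_0$ and $\cD_2$ are finite unions of closed convex polyhedra. The set $\cD_2$ has codimension at least two. The set $\cD_0$ is the closure of $\{\phi>0\}$, and it is empty if and only if every unbalanced circuit passes through every vertex.
\end{bigthm}

The next result says what happens to loops that meet $\cD_0$. Set $\Phi(\gamma)=\max_t\phi(\gamma(t))$.

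\begin{bigthm}[Dichotomy Theorem]\label{thm:dich}
Each $\gamma$ in an open dense subset of $L\cM$ satisfies one of the following.
\begin{enumerate}
\item $\Phi(\gamma)<0$, and $\gamma$ is intrinsically robust.
\item $\Phi(\gamma)>0$, and $Q_\beta(\gamma)=\beta^\nu e^{\beta\Phi(\gamma)}(K+o(1))$ with $\nu\in\{0,\frac12\}$ and $0\ne K\in H_1(\Gamma;\R)$.
\end{enumerate}
In particular, $\check L\cM$ is dense in $L\cM$ if and only if every unbalanced circuit passes through every vertex.
\end{bigthm}

Finally, the quantized current is a topological invariant of the protocol.

\begin{bigthm}[Realization Theorem]\label{thm:real}
There is a homomorphism $\check q_*\colon H_1(\check\cM;\Z)\to\frac12H_1(\Gamma;\Z)$ such that every $\gamma\in L\check\cM$ satisfies
\[
Q_\beta(\gamma)=\check q_*[\gamma]+O(e^{-c\beta})
\]
for some $c>0$. If the dominant vertex along $\gamma$ is unique except at times $t_1,\dots,t_n$, and passes from $x_{i-1}$ to $x_i$ at time $t_i$, then
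\begin{equation}\label{eq:crossing}
\check q_*[\gamma]=\sum_{i=1}^nq_{x_{i-1}x_i}(\gamma(t_i)).
\end{equation}
\end{bigthm}

Thus a transfer from $x$ to $y$ counts the route from $x$ to $y$, and the reversed route from $y$ to $x$, with weight $\frac12$ each. Detailed balance forces these two routes to agree.

\begin{rem}
Integer quantization was formulated by Chernyak and Sinitsyn \cite{CS} and developed in \cite{CKS1,CKS}. Theorems \ref{thm:rep}, \ref{thm:disc} and \ref{thm:real} are modeled on the results of the same names in \cite{CKS}. Fractions were already known to arise from permanent degeneracies \cite{CS,CKS1} and on complexes of higher dimension \cite{CCK}. The master operators in all of these works are self-adjoint. The half-integers here need no degeneracy, since for $\cW=\R^A$ they survive independent perturbations of all the rates.

The geometric nature of \eqref{eq:pumped} is known from work of Sinitsyn and Nemenman \cite{SN} and of Rahav, Horowitz and Jarzynski \cite{RHJ}. The closest low temperature results without detailed balance are those of Khodabandehlou, Maes, Neto\v cn\'y and their collaborators \cite{KMN1,KMMN,KMN2,BKM}. They express quasistatic responses through spanning forests and first passage times, as we do in \S\ref{sec:current}, and give sufficient conditions for such responses to vanish at zero temperature. They also show by example that a fast circuit can make the heat capacity diverge (compare Example \ref{ex:rotor}). The function $U$ is the quasipotential of Freidlin and Wentzell \cite{FW}.
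\end{rem}

\begin{rem}
As in \cite{CKS}, the adiabatic limit is taken first. Our assumption on $\cW$ rules out permanent degeneracies, which can produce other denominators \cite{CS}. We do not address the conjectures of \cite{CKS} on the ground state bundle.
\end{rem}

\section{Preliminaries}

\subsection*{Chains}
Multiple edges and loop edges are permitted. An arc $e$ defines a chain $[e]\in C_1(\Gamma;\Z)$, with $[\bar e]=-[e]$ and $\partial[e]=e_--e_+$. For a circuit $C$ put $[C]=\sum_{e\in C}[e]$. We give $C_1(\Gamma;\R)$ the maximum norm. The {\it mass} of a vector in $C_0(\Gamma;\R)$ is the sum of its components.

\subsection*{Trees and rotors}
For $T\in\cT_y$, let $P_x^T$ be the chain of the path in $T$ from $x$ to $y$, and put $V_T=E_y+W(T)$. Then $V=\min_TV_T$, the minimum being taken over all roots. The circuit of a rotor $S$ is denoted by $C_S$. A circuit $\{e,\bar e\}$ is balanced, so trees and rotors use each edge at most once.

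\begin{lem}\label{lem:distinct}
Distinct elements of $\cT_y$, and distinct elements of $\cS_{xy}$, define distinct affine functions $W(\cdot)$ on $\cW$.
\end{lem}

\begin{proof}
By raising edges we can read off the set of underlying edges from the function. This set determines a tree with given root. It determines a rotor up to reversal of its circuit, and reversing an unbalanced circuit changes the function.
\end{proof}

A {\it barrier wall} is a hyperplane $\{W(T)=W(T')\}$ in $\cW$, where $T\neq T'$ have the same root. Off the barrier walls the minimal trees are unique, so $P_{xy}$ and $q_{xy}$ are defined for all $x,y$ and are locally constant.

\subsection*{The master equation}
The current operator and the master operator are
\[
\cJ\rho=\sum_{e\in A}k_e\rho_{e_-}[e],\qquad H=-\partial\cJ .
\]
By the Markov chain tree theorem \cite[Ch.~6, \S3]{FW}, the kernel of $H$ is spanned by the probability vector $\pi$ with $\pi_y$ proportional to $\sum_{T\in\cT_y}k(T)$, where $k(S)=\prod_{e\in S}k_e$. Equivalently,
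\begin{equation}\label{eq:pi}
\pi_y=Z^{-1}\sum_{T\in\cT_y}e^{-\beta V_T},\qquad Z=\sum_Te^{-\beta V_T}.
\end{equation}
Hence $\pi_ye^{\beta U_y}$ lies between two positive constants, and $d\log\pi_y=O(\beta)$, uniformly on $\cM$.

For $\gamma\in L\cM$, let $\rho(t)$ be the periodic solution of mass one of $\dot\rho=\tau_DH(\gamma(t))\rho$ (see Proposition \ref{prop:adiabatic}). The quantities in \eqref{eq:pumped} are
\[
Q_{\tau_D,\beta}(\gamma)=\tau_D\int_0^1\cJ\rho\,dt,\qquad J^{\rm ss}=\cJ\pi .
\]
Both are annihilated by $\partial$, so they lie in $H_1(\Gamma;\R)$.

\section{Current generation}\label{sec:current}

\subsection*{First passage currents}
Define $g_{xy}\in C_0(\Gamma;\R)$ by $g_{xy}(y)=0$ and
\[
g_{xy}(v)=\sum_Fk(F)\Big/\sum_{T\in\cT_y}k(T)\qquad(v\ne y).
\]
Here $F$ runs over the spanning forests consisting of two trees, directed toward the roots $v$ and $y$, with $x$ in the tree of $v$. In particular $g_{xx}=0$. Put $h_{xy}=\cJ g_{xy}$.

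The formula for $g_{xy}(v)$ is the classical one for the mean time spent at $v$ on the way from $x$ to $y$ (see \cite{PT}). So $h_{xy}$ is the mean current of that passage. We verify the properties we need directly. The second of them is Kemeny's identity.

\begin{lem}\label{lem:h}
\begin{enumerate}
\item With $Z_y=\sum_{T\in\cT_y}e^{-\beta W(T)}$,
\begin{equation}\label{eq:h}
\begin{gathered}
h_{xy}=\bar P_{xy}+Z_y^{-1}\sum_{S\in\cS_{xy}}e^{-\beta W(S)}[C_S],\\
\text{where}\quad\bar P_{xy}=Z_y^{-1}\sum_{T\in\cT_y}e^{-\beta W(T)}P^T_x .
\end{gathered}
\end{equation}
Consequently $Hg_{xy}=y-x$.
\item The mass of $\sum_y\pi_yg_{xy}$ does not depend on $x$.
\item For all $x,y,z$, the chain $h_{xy}+h_{yz}-h_{xz}$ is a nonnegative multiple of $J^{\rm ss}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The numerator of $h_{xy}$ is the sum of $k(F\cup e)[e]$ over the forests $F$ above and the arcs $e$ leaving the root $v$. If $e$ ends in the tree of $y$, then $F\cup e$ is a tree rooted at $y$ whose path from $x$ contains $e$. Otherwise $F\cup e$ has exactly one circuit, which contains $e$ and is reached from $x$. Deleting $e$ inverts both constructions. So each tree contributes its path from $x$, and each set with one circuit contributes that circuit.

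A circuit $\{e,\bar e\}$ contributes zero. The other balanced circuits cancel against their reverses. The factor $\prod_{v\ne y}e^{\beta E_v}$ is common to numerator and denominator. This gives \eqref{eq:h}, and hence $\partial h_{xy}=x-y$.

(2) Up to the normalizing factor of $\pi$, the mass is the sum of $k(F)$ over all rooted spanning forests with two trees, each counted once.

(3) By (1), $g_{xy}+g_{yz}-g_{xz}$ lies in the kernel of $H$, so it equals $\lambda\pi$ for some $\lambda$. Its $z$-component is $g_{xy}(z)\ge0$, so $\lambda\ge0$. Now apply $\cJ$.
\end{proof}

\subsection*{The pumped current as a line integral}

\begin{prop}
The limit \eqref{eq:pumped} exists and equals $\int_\gamma\omega_\beta$, where
\begin{equation}\label{eq:omega}
\omega_\beta=-\sum_{x,y}h_{xy}\,\pi_y\,d\pi_x .
\end{equation}
\end{prop}

\begin{proof}
Since $\dot\rho$ has mass zero, Lemma \ref{lem:h} shows that $-\sum_{x,y}\dot\rho_x\pi_yg_{xy}$ has mass zero and is mapped to $\dot\rho$ by $H$. The same is true of $\tau_D(\rho-\pi)$, so these two vectors are equal. Applying $\cJ$ and integrating by parts, we get
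\[
Q_{\tau_D,\beta}(\gamma)-\tau_D\int_0^1J^{\rm ss}\,dt=\sum_{x,y}\int_0^1\rho_x\,\frac{d}{dt}(h_{xy}\pi_y)\,dt .
\]
By Proposition \ref{prop:adiabatic}, $\rho\to\pi$ uniformly. A second integration by parts finishes the proof.
\end{proof}

\begin{ex}
Let $A$ be a one-way triangle $C\colon1\to2\to3\to1$. Then $h_{xy}$ is the directed path from $x$ to $y$. The coefficient of the arc $1\to2$ in $\omega_\beta$ is $-(1-\pi_1)d\pi_1-\pi_2d\pi_3$, so $Q_\beta(\gamma)=-[C]\int_\gamma\pi_2\,d\pi_3$. If $1,2,3$ become dominant in turn, then in the limit $\pi$ traces the boundary of the probability simplex, and $Q=-\frac12[C]$.
\end{ex}

\subsection*{Low temperature estimates}
Since $-d\pi_x=\sum_y\pi_x\pi_y\,d\log(\pi_y/\pi_x)$, we can rewrite \eqref{eq:omega} as
\begin{equation}\label{eq:split}
\omega_\beta=\sum_{x,y,z}h_{xz}\pi_x\pi_y\pi_z\,d\log\frac{\pi_y}{\pi_x}=\sum\omega_{xy}+\frac12\sum\omega_{xyz}.
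\end{equation}
The last two sums run over ordered pairs and triples of distinct vertices, and
\[
\omega_{xy}=h_{xy}\pi_x\pi_y^2\,d\log\frac{\pi_y}{\pi_x},\qquad
\omega_{xyz}=(h_{xz}-h_{yz})\pi_x\pi_y\pi_z\,d\log\frac{\pi_y}{\pi_x}.
\]
The chains $h_{xz}$ and $h_{yz}$ can be exponentially larger than their difference. The next lemma controls this cancellation. It is the reason that $\phi$ involves only pairs of vertices.

\begin{lem}\label{lem:three}
For distinct $x,y,z$,
\[
|h_{xz}-h_{yz}|\le3M,\qquad M=\max_{(a,b,c)}\min(|h_{ab}|,|h_{ac}|),
\]
where $(a,b,c)$ runs over the orderings of $x,y,z$.
\end{lem}

\begin{proof}
Fix an edge, and orient it so that its coefficient in $J^{\rm ss}$ is nonnegative. Let $f_{ab}$ be its coefficient in $h_{ab}$. Then $f_{aa}=0$, and $f_{ac}\le f_{ab}+f_{bc}$ by Lemma \ref{lem:h}(3).

Suppose that $f_{xz}-f_{yz}>3M$. Then $f_{xy}>3M$, so $|f_{xz}|\le M$ by the definition of $M$. Hence $f_{yz}<-2M$, and so $|f_{yx}|\le M$. Also $f_{zy}\ge-f_{yz}>2M$, and so $|f_{zx}|\le M$. But now
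\[
-M\le f_{yx}\le f_{yz}+f_{zx}<-M,
\]
which is absurd. The same argument applies with $x$ and $y$ exchanged.
\end{proof}

By \eqref{eq:h}, $h_{xy}=\bar P_{xy}+O(e^{\beta\eta_{xy}})$ and $|\bar P_{xy}|\le1$. Combine this with Lemma \ref{lem:three} and the inequality
\[
\min(\eta_{ab},\eta_{ac})-U_a-U_b-U_c\le\tfrac12(\phi_{ab}+\phi_{ac}).
\]
We obtain, uniformly on $\cM$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
\omega_{xy}&=O(\beta)\big(\pi_x\pi_y^2+e^{\beta\phi_{xy}}\big),\\
\omega_{xyz}&=O(\beta)\Big(\pi_x\pi_y\pi_z+\max_{(a,b,c)}e^{\beta(\phi_{ab}+\phi_{ac})/2}\Big).
\end{aligned}
\end{equation}
In particular $\omega_\beta=O(\beta)(1+e^{\beta\phi})$.

\section{The Discriminant Theorem}

Expanding the definition of $\phi$ gives
\begin{equation}\label{eq:phi}
\phi=3V-\min\big(E_x+2E_y+W(S)+W(T)+W(T')\big),
\end{equation}
where the minimum is over $x\ne y$, $S\in\cS_{xy}$, $T\in\cT_x$ and $T'\in\cT_y$. So either $\phi\equiv-\infty$, or $\phi$ is continuous and piecewise affine and $\phi-3V$ is convex.

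\begin{lem}\label{lem:raise}
Assume that $\phi$ is finite. Every $p\in\cM$ is the initial point of a piecewise linear path $p_\epsilon$, $\epsilon\ge0$, along which $U$ is constant and $\phi(p_\epsilon)\ge\phi(p)+\epsilon$.
\end{lem}

\begin{proof}
Choose $x,y$ attaining $\phi(p)$ and $S$ attaining $\eta_{xy}$. Lower each of the $n$ edges of $C_S$ by $\epsilon$. Then $W(S)$ drops by $n\epsilon$. A tree contains at most $n-1$ of these edges, so $m_y$ drops by at most $(n-1)\epsilon$. Thus $\eta_{xy}$ grows by at least $\epsilon$. Now change $E$ so as to restore every $V_z$. This does not affect $\eta_{xy}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
By \eqref{eq:phi}, $\cD_0$ is a finite union of closed convex polyhedra. By Lemma \ref{lem:raise} it is the closure of $\{\phi>0\}$, and it is nonempty exactly when a rotor exists. The circuit of a rotor in $\cS_{xy}$ misses $y$. Conversely, let $C$ be an unbalanced circuit that contains $x$ and misses $y$. Take a tree rooted at $y$ and replace its arcs out of the vertices of $C$ by the arcs of $C$. The result lies in $\cS_{xy}$.

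The dominant vertices and minimal trees at points near $p$ are among those at $p$. So (R2) and (R3) together form an open condition, and $\cD_2$ is closed. It is a union of cells of the arrangement of hyperplanes $V_T=V_{T'}$. If (R2) fails, then $W$ lies on a barrier wall and $V_x=V_y$ for some $x\ne y$. If (R3) fails, then $V_x=V_y=V_z$ for distinct $x,y,z$. Since $E$ is unconstrained, each of these conditions has codimension two.
\end{proof}

\begin{ex}\label{ex:rotor}
Join $x$ and $y$ by an edge with barrier $w+\Delta$ in both directions, where $\Delta>0$. Attach a loop edge at $x$ with barriers $w$ and $w+a$, where the load $a>0$ is fixed. Then $\phi=\Delta-U_x-2U_y$, which is positive exactly when
\[
-\Delta<E_y-E_x<\Delta/2 .
\]
This window does not shrink as $a\to0$. The same window is found in \cite[\S V.A]{KMN1} for the divergence of the heat capacity of a similar model.
\end{ex}

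\section{The Realization Theorem}

We write $\approx$ for equality up to an error $O(e^{-c\beta})$, with some $c>0$, uniformly on the set under discussion.

\begin{lem}\label{lem:local}
Suppose that $\phi(p)<0$, and let $G$ be the set of dominant vertices at $p$. On a small convex neighborhood $Y$ of $p$,
\begin{equation}\label{eq:local}
\omega_\beta\approx-\sum_{x,y\in G}\bar P_{xy}\,\pi_y\,d\pi_x .
\end{equation}
If $p$ is robust, there are chains $a_x$, $x\in G$, with $q_{xy}(p)=a_y-a_x$, and $\omega_\beta\approx d\Psi_\beta$ on $Y$, where
\begin{equation}\label{eq:Psi}
\Psi_\beta=\sum_{x\in G}a_x\pi_x-\frac12\sum_{x,y\in G}s_{xy}\pi_x\pi_y,\qquad s_{xy}=\tfrac12(P_{xy}+P_{yx}).
\end{equation}
\end{lem}

\begin{proof}
For distinct $x,y\in G$ we have $\eta_{xy}(p)=\phi_{xy}(p)<0$. Choose $Y$ so that these $\eta_{xy}$, the function $\phi$, and the functions $-U_z$ for $z\notin G$ all stay below a negative constant. By \eqref{eq:bounds}, every $\omega_{xy}$ or $\omega_{xyz}$ with an index outside $G$ is $\approx0$. The remaining terms of \eqref{eq:split} add up to
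\[
\sum_{x,y,z\in G}h_{xz}\pi_z(\pi_x\,d\pi_y-\pi_y\,d\pi_x).
\]
Here $h_{xz}\approx\bar P_{xz}$ and $d\pi=O(\beta)$, while $\sum_{y\in G}\pi_y\approx1$ and $\sum_{y\in G}d\pi_y\approx0$. This proves \eqref{eq:local}.

Let $p$ be robust. After shrinking $Y$, condition (R2) gives $\bar P_{xy}\approx P_{xy}=q_{xy}+s_{xy}$ for $x,y\in G$. Fix $o\in G$ and put $a_x=q_{ox}$. Then $q_{xy}=a_y-a_x$ by (R3). On substituting in \eqref{eq:local}, the terms $q_{xy}$ give the first sum of \eqref{eq:Psi} and the symmetric terms $s_{xy}$ give the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We allow piecewise smooth loops. The neighborhoods $Y$ cover the open set $\check\cM$, and the integral of $\omega_\beta$ around a fixed loop in one of them is $\approx0$. By subdivision, the same holds for the boundary of any fixed $2$-chain in $\check\cM$. So homologous cycles have the same integral, up to an exponentially small error.

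Every loop in $\check\cM$ is homotopic to one that is transverse to the hyperplanes $V_T=V_{T'}$. It therefore suffices to treat a loop as in the second sentence of the theorem. Cut it into arcs whose endpoints have a unique dominant vertex. We arrange that the arc containing $t_i$ lies in the neighborhood $Y$ of $\gamma(t_i)$, and that each other arc lies in the neighborhood of a point with one dominant vertex.

At a point of $Y$ whose only dominant vertex is $x$ we have $\Psi_\beta\approx a_x$, since $s_{xx}=0$. So the arc containing $t_i$ contributes $a_{x_i}-a_{x_{i-1}}=q_{x_{i-1}x_i}$ and the other arcs contribute zero, up to exponentially small errors. This proves convergence and \eqref{eq:crossing}. The limit is a cycle with half-integer coefficients, and it is additive in the homology class of $\gamma$.
\end{proof}

Nearby loops in $\check\cM$ are homotopic, so we have also shown that
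\begin{equation}\label{eq:easy}
L\check\cM\subset\check L\cM .
\end{equation}

\section{The Dichotomy Theorem}

Until the last proof of this section we assume that $\phi$ is finite. We have to show that the bound $e^{\beta\phi}$ on $\omega_\beta$ is attained, and that it generically survives integration.

\subsection*{The leading term}
By \eqref{eq:pi},
\[
\pi_x\pi_y\,d\log\frac{\pi_y}{\pi_x}=\beta Z^{-2}\sum_{T\in\cT_x,\,T'\in\cT_y}e^{-\beta(V_T+V_{T'})}\,d(V_T-V_{T'}).
\]
By \eqref{eq:h}, $Z\pi_zh_{xz}$ is a finite sum of exponentials with constant coefficients. So \eqref{eq:split} takes the form
\begin{equation}\label{eq:exp}
\omega_\beta=\beta Z^{-3}\sum_{\ell\in\cL}e^{\beta\ell}c_\ell .
\end{equation}
Here $\cL$ is a finite set of distinct affine functions on $\cM$, and each $c_\ell$ is a nonzero constant $1$-form with values in $C_1(\Gamma;\R)$. Neither depends on $\beta$.

Consider the functions in $\cL$, the functions $V_T$, and the functions under the minimum in \eqref{eq:phi}. A {\it wall} is a hyperplane on which two distinct functions in this list agree. A {\it chamber} is a component of the complement of the walls.

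\begin{lem}\label{lem:leading}
On a chamber, $\phi$ is affine and is attained by a single pair $(x,y)$ and a single rotor $S\in\cS_{xy}$. The constant forms $\mu=d\phi$ and $\theta=d(U_x-U_y)$ are linearly independent. On the part of the chamber where $\phi>0$,
\begin{equation}\label{eq:leading}
\omega_\beta=\beta e^{\beta\phi}\big([C_S]\,\theta+o(1)\big)
\end{equation}
locally uniformly.
\end{lem}

\begin{proof}
Different pairs give different expressions $E_x+2E_y$ in \eqref{eq:phi}. Together with Lemma \ref{lem:distinct}, this proves the first assertion. The form $\theta$ is nonzero because it involves $dE_x-dE_y$. The initial velocity $w$ of the path in Lemma \ref{lem:raise} satisfies $\theta(w)=0<\mu(w)$. So $\mu$ and $\theta$ are independent.

Let $\phi>0$. All other pairs have $\phi_{ab}<\phi$, so by \eqref{eq:bounds} every term of \eqref{eq:split} except $\omega_{xy}$ is $o(\beta e^{\beta\phi})$. Since $\eta_{xy}\ge\phi>0$, Eq.~\eqref{eq:h} gives $h_{xy}=e^{\beta\eta_{xy}}([C_S]+o(1))$. Finally, \eqref{eq:pi} gives $\pi_z=e^{-\beta U_z}(1+o(1))$ and $d\log(\pi_y/\pi_x)=\beta(\theta+o(1))$.
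\end{proof}

Note that $[C_S]\neq0$. Comparing \eqref{eq:leading} with \eqref{eq:exp} and using continuity, we find that
\begin{equation}\label{eq:compare}
\phi=3V+\max_{\ell\in\cL}\ell\qquad\text{wherever }\phi>0 .
\end{equation}
At such a point of a chamber, the maximizing $\ell$ has $c_\ell=[C_S]\theta$.

\subsection*{Ridges}
The maximum of $\phi$ along a loop can lie on a wall in a stable way. Call $p$ a {\it ridge point} if $\phi(p)>0$, $p$ lies on exactly one wall $\{u=0\}$, and
\[
\mu_--\mu_+=\lambda\,du\quad\text{with }\lambda>0 .
\]
Here $\mu_\pm$ are the differentials of $\phi$ on the sides $\pm u>0$. For a tangent vector $\xi$ put
\[
\kappa(\xi)=\Big(\sum_{T}e^{-dV_T(\xi)}\Big)^{-3}\sum_{\ell}e^{d\ell(\xi)}c_\ell ,
\]
where $T$ runs over the minimizers of $V_T(p)$ and $\ell$ over the maximizers of $\ell(p)$. On the open cone $\{v:\mu_-(v)>0>\mu_+(v)\}$ define
\[
K_p(v)=\int_{\R}\kappa(sv)(v)\,ds .
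\]
This function does not change when $p$ moves slightly within the wall.

\begin{lem}\label{lem:ridge}
At a ridge point, $\mu_+$ and $du$ are linearly independent. The function $K_p$ is real analytic and has a nowhere dense zero set.
\end{lem}

\begin{proof}
Near $p$ the function $\phi$ is not convex, whereas $\phi-3V$ is. So $V$ is not affine near $p$, and at least two trees minimize $V_T(p)$.

Suppose that there are two dominant vertices. They remain dominant along the path of Lemma \ref{lem:raise}, so that path stays in the wall for small $\epsilon$, and $\phi$ increases along it. Suppose instead that there is a single dominant vertex $o$. Then the wall has an equation $W(T)=W(T')$. Lowering $E_o$ preserves it and strictly decreases $\phi$. In both cases $\phi$ is not locally constant on the wall, which is the first assertion.

Within each of the two sums defining $\kappa$, the exponents differ by multiples of $du(\xi)$. By \eqref{eq:compare} we may therefore write $\kappa(\xi)=e^{\mu_+(\xi)}b(du(\xi))$, where
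\[
b(r)\to[C_S]\theta\quad(r\to+\infty),\qquad b(r)=O(e^{\lambda r})\quad(r\to-\infty).
\]
Here $S$ and $\theta$ belong to the chamber on the side $u>0$.

The function $K_p$ is homogeneous of degree zero, so we may restrict it to the convex set where $du(v)=1$ and $-\lambda<\mu_+(v)<0$. There
\[
K_p(v)=\int_\R e^{r\mu_+(v)}\,b(r)(v)\,dr ,
\]
which converges and is real analytic. Neither $du$ nor $\theta$ vanishes identically on the kernel of $\mu_+$. So there is $v_0$ with $\mu_+(v_0)=0$, $du(v_0)=1$ and $\theta(v_0)\ne0$. As $v\to v_0$, the behavior of $b$ at $+\infty$ gives
\[
-\mu_+(v)K_p(v)\to[C_S]\,\theta(v_0)\ne0 .
\]
Thus $K_p$ is not identically zero, and the lemma follows by analyticity.
\end{proof}

\subsection*{Peaked loops}
Call $\gamma$ {\it peaked} if $\Phi(\gamma)$ is positive, is attained at a single time $t_0$, and one of the following holds for $p=\gamma(t_0)$ and $v=\dot\gamma(t_0)$.
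\begin{enumerate}
\item[(a)] The point $p$ lies in a chamber, $\mu(\ddot\gamma(t_0))<0$, and $\theta(v)\ne0$.
\item[(b)] The point $p$ is a ridge point, $\mu_-(v)>0>\mu_+(v)$ for a suitable sign of $u$, and $K_p(v)\ne0$.
\end{enumerate}

\begin{prop}\label{prop:peaked}
The peaked loops form an open set whose closure contains every loop with $\Phi\ge0$. Each of them satisfies alternative (2) of Theorem \ref{thm:dich}.
\end{prop}

\begin{proof}
Let $\gamma$ be peaked. By \eqref{eq:bounds}, the times outside any neighborhood of $t_0$ contribute $o(e^{\beta\Phi})$ to $Q_\beta(\gamma)$. In case (a), Laplace's method and \eqref{eq:leading} give
\[
Q_\beta(\gamma)=\Big(\frac{2\pi\beta}{|\mu(\ddot\gamma(t_0))|}\Big)^{1/2}e^{\beta\Phi}\big([C_S]\,\theta(v)+o(1)\big).
\]
In case (b), put $t=t_0+s/\beta$. By \eqref{eq:exp} and \eqref{eq:compare}, $\beta^{-1}e^{-\beta\Phi}\omega_\beta(\dot\gamma(t))$ tends to $\kappa(sv)(v)$ for each $s$. It is $O(e^{-c|s|})$, because $\phi(\gamma(t))\le\Phi-c|t-t_0|$ near $t_0$. Dominated convergence gives $Q_\beta(\gamma)=e^{\beta\Phi}(K_p(v)+o(1))$.

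A nondegenerate maximum and a strict corner both persist under $C^2$-small perturbations, and so do the conditions $\theta(v)\neq0$ and $K_p(v)\ne0$. Hence being peaked is an open condition.

Now let $\Phi(\gamma)\ge0$. By Lemma \ref{lem:raise}, a small translation makes $\Phi>0$. By jet transversality \cite[Ch.~II, \S4]{GG} and the independence of $\mu$ and $\theta$, a further perturbation achieves the following.
\begin{itemize}
\item The loop is transverse to the walls and avoids their pairwise intersections.
\item For the forms $\mu,\theta$ of each chamber, the zeros of $\mu(\dot\gamma)$ are simple, and none of them is a zero of $\theta(\dot\gamma)$ or a time at which $\gamma$ meets a wall.
\end{itemize}
Then $\Phi$ is attained at finitely many times. At each of them (a) or (b) holds, except that $K_p(v)$ may vanish. Choose one such time. Using a cutoff function, translate $\gamma$ near it by a small vector that increases $\phi$. At a ridge point take this vector tangent to the wall, as Lemma \ref{lem:ridge} allows. The maximum is now unique. By the same lemma, a still smaller change of the velocity makes $K_p(v)\ne0$.
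\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Take the union of $L\check\cM$ and the set of peaked loops. It is open, and its members satisfy (1) or (2) by \eqref{eq:easy} and Proposition \ref{prop:peaked}. Loops with $\Phi\ge0$ lie in its closure. So do loops with $\Phi<0$, since they can be pushed off the set $\cD_2$, which has codimension at least two. No loop in the open set $\{\Phi>0\}$ is intrinsically robust, so the last assertion follows from Theorem \ref{thm:disc}.
\end{proof}

\section{The Representability Theorem}

\begin{lem}\label{lem:types}
Every point of $\cD_2$ is a limit of points of one of the following two types.
\begin{enumerate}
\item[(I)] There are exactly two dominant vertices $x,y$, and $W$ lies on exactly one barrier wall $\{u=0\}$. The values $P^\pm_{xy}$ of $P_{xy}$ on the sides $\pm u>0$ are different.
\item[(II)] There are exactly three dominant vertices $x,y,z$, the point $W$ lies on no barrier wall, and $q_{xy}+q_{yz}+q_{zx}\ne0$.
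\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (R2) fails for $x,y$. Any minimal tree rooted at $y$ becomes the only one if its edges are lowered slightly. So $P_{xy}$ takes two different values at points arbitrarily near $W$. A generic segment between such points crosses the barrier walls one at a time, and $P_{xy}$ jumps at some crossing point $W'$.

Suppose instead that (R2) holds and (R3) fails for $x,y,z$. Let $W'$ be any nearby point off the barrier walls. The paths between $x,y,z$ are unchanged.

In both cases, a small change of $E$ makes exactly the named vertices dominant at $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $\cU\subset L\cM$ be an open set on which $Q$ exists and is constant. In view of \eqref{eq:easy}, we must show that the loops in $\cU$ avoid $\check\cD$. By Proposition \ref{prop:peaked} they avoid $\cD_0$.

Suppose that one of them meets $\cD_2$. After a small translation, some $\gamma\in\cU$ passes at time $t_0$ through a point $p$ of type (I) or (II). In type (II) put $u=V_y-V_z$. In both cases $u$ does not involve $E_x$, and in a small convex neighborhood $Y$ of $p$ the discriminant is contained in the codimension two plane
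\[
\Sigma=\{u=0,\ V_x=V_y\}.
\]
Perturb $\gamma$ within $\cU$, keeping $\gamma(t_0)=p$, so that $du(\dot\gamma(t_0))\ne0$ and $\gamma$ meets $\check\cD$ only at $t_0$. Choose an interval $I$ about $t_0$ on which $u\circ\gamma$ is strictly monotone and $\gamma$ stays in $Y$.

Let $\gamma_\pm$ be obtained by adding $\pm\epsilon\chi(t)$ to $E_x$, where $\chi$ is supported in $I$ and $\chi(t_0)=1$. For small $\epsilon>0$ these loops belong to $\cU\cap L\check\cM$, and they differ by a loop in $Y$ that links $\Sigma$ once. Applying \eqref{eq:crossing} to a small circle around $\Sigma$, we get
\[
\pm\big(Q(\gamma_+)-Q(\gamma_-)\big)=\begin{cases}q^+_{xy}-q^-_{xy}&\text{in type (I),}\\ q_{xy}+q_{yz}+q_{zx}&\text{in type (II).}\end{cases}
\]
The left side is zero. So $p$ is of type (I), and
\[
P^+_{yx}-P^-_{yx}=P^+_{xy}-P^-_{xy}=:\zeta\ne0 .
\]
We finish by showing that in this case $Q(\gamma)\ne Q(\gamma_+)$.

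The differences $W(T)-W(T')$ between minimal trees at $p$ with a common root are all multiples of $u$. Their derivatives under the raising of edges are differences of indicator vectors of edge sets. Three distinct vertices of a cube are never collinear, so there are exactly two minimal trees $T_y^\pm$ rooted at $y$, one for each side of the wall. Likewise there are exactly two minimal trees $T_x^\pm$ rooted at $x$. The functions $W(T_y^-)-W(T_y^+)$ and $W(T_x^-)-W(T_x^+)$ are positive multiples of $u$, and their derivatives just mentioned lie in $\{0,\pm1\}$. So they are equal, and we may take $u$ to be this function.

Put $\sigma=(1+e^{-\beta u})^{-1}$. If $Y$ was chosen small enough, then $\bar P_{xy}\approx P^-_{xy}+\sigma\zeta$ and $\bar P_{yx}\approx P^-_{yx}+\sigma\zeta$ on $Y$. By \eqref{eq:local},
\[
\omega_\beta\approx d\Psi_\beta-\zeta\,\sigma\,d(\pi_x\pi_y),
\]
where $\Psi_\beta$ is formed as in \eqref{eq:Psi} from $P^-_{xy}$ and $P^-_{yx}$. Integration by parts gives
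\[
Q_\beta(\gamma)-Q_\beta(\gamma_+)\approx\zeta\Big(\int_{\gamma|I}\pi_x\pi_y\,d\sigma-\int_{\gamma_+|I}\pi_x\pi_y\,d\sigma\Big).
\]
Along both paths $\sigma$ is the same monotone function, and $d\sigma$ concentrates at $t_0$. Along $\gamma_+$ we have $\pi_x\to0$ uniformly near $t_0$, so the second integral tends to zero. Along $\gamma$, on the interval $|t-t_0|\le1/\beta$, both $\pi_x\pi_y$ and the variation of $\sigma$ are bounded below by positive constants. So the first integral stays away from zero. This contradicts the constancy of $Q$ on $\cU$.
\end{proof}

\section{The Pumping Quantization Theorem}

The first assertion of Theorem \ref{thm:PQT} follows from Theorems \ref{thm:rep} and \ref{thm:real}. It remains to find the image of $Q$ when all arcs are allowed, which we now assume.

\subsection*{Moves}
Suppose that $W$ lies on no barrier wall and that $\eta_{xy}(W)$ and $\eta_{yx}(W)$ are negative. We then call the chain $q_{xy}(W)$ a {\it move} from $x$ to $y$. Its negative is a move from $y$ to $x$.

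\begin{lem}\label{lem:moves}
The sum of any closed sequence of moves $x_0\to x_1\to\dots\to x_n=x_0$ is a value of $Q$.
\end{lem}

\begin{proof}
Let $W$ travel around a closed path through the $n$ given points of $\cW$, pausing at each. Let $R>0$ exceed all the $\eta_{ab}$ along this path. By choosing $E$ we may prescribe $U$ independently of $W$. While $W$ travels, keep $U=0$ at the current vertex and $U=R$ at the others. During the $i$-th pause, lower $U_{x_i}$ to $0$ and then raise $U_{x_{i-1}}$ to $R$.

At all times, each pair $a\ne b$ has $\eta_{ab}<0$ or $\max(U_a,U_b)=R$. So (R1) holds. Two vertices are dominant only once in each pause, when $W$ is off the barrier walls, and three never are. So the loop lies in $\check\cM$. Now apply \eqref{eq:crossing} and smooth the loop.
\end{proof}

\begin{lem}\label{lem:examples}
Let $e$ be an arc from $x$ to $y\ne x$. Then $[e]$ is a move from $x$ to $y$. If $e$ belongs to a circuit $C$ with $W(C)<W(\bar C)$ for some $W\in\cW$, then so is $[e]-\frac12[C]$.
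\end{lem}

\begin{proof}
In a rotor of $\cS_{xy}$ or $\cS_{yx}$, the vertices $x$ and $y$ lie in different components. So such a rotor omits the edge of $e$, and it omits at least one further edge of $C$.

For the first assertion, lower the edge of $e$ by a large number $N$. All minimal trees then use this edge. Hence $P_{xy}=[e]=-P_{yx}$, and $\eta_{xy},\eta_{yx}\le-N+O(1)$.

For the second, let $f$ be another arc of $C$. Lower the edges of $e$ and $f$ by $N$, and the other edges of $C$ by $2N$. For large $N$, every minimal tree uses all edges of $C$ but one, which is the edge of $e$ or of $f$. Again $\eta_{xy},\eta_{yx}\le-N+O(1)$.

Let $C_z^e$ be the path obtained by deleting the edge of $e$ from $C$ and directing the rest toward $z$. Define $C_z^f$ similarly. A minimal tree rooted at a vertex $z$ of $C$ consists of the cheaper of $C_z^e$ and $C_z^f$, together with a cheapest forest directed into $C$. Put
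\[
\delta_y=W(C_y^f)-W(C_y^e),\qquad\delta_x=W(C_x^e)-W(C_x^f).
\]
These numbers do not depend on $N$, and $\delta_x+\delta_y=W(C)-W(\bar C)<0$. Raising the edge of $e$ changes them by opposite amounts, so we may arrange at the outset that both are negative. Then $P_{xy}=[e]$ and $P_{yx}=[C]-[e]$, as required.

In both cases a small perturbation moves $W$ off the barrier walls and preserves the conclusions.
\end{proof}

\begin{lem}\label{lem:generate}
If a block $B$ other than a loop edge contains an unbalanced circuit $D$, then its unbalanced circuits generate $H_1(B;\Z)$.
\end{lem}

\begin{proof}
Fix $W$ such that the cochain $\alpha([e])=W_e-W_{\bar e}$ is nonzero on $D$. Let $C$ be a balanced circuit in $B$ with $[C]\ne0$. After subtracting a coboundary, we may assume that $\alpha$ vanishes on each edge of $C$. An {\it ear} is a path between two distinct vertices of $C$ with no edge or interior vertex in $C$. We claim that $\alpha$ is nonzero on some ear.

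If $D$ shares at least two vertices with $C$, it is a concatenation of ears and edges of $C$, and the claim follows. Otherwise, by $2$-connectedness, there are two disjoint paths from $C$ to $D$, one of which is the shared vertex if there is one. Joining them along the two sides of $D$ gives two ears whose difference is $\pm[D]$, and the claim follows again.

Closing such an ear along the two sides of $C$ gives two unbalanced circuits whose difference is $\pm[C]$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:PQT}]
Closed sequences of moves can be reversed, and they can be joined to one another by moves $[e]$. So their sums form a group, which lies in the image of $Q$ by Lemma \ref{lem:moves}. By Lemma \ref{lem:examples}, this group contains $[C]$ for every circuit of length at least two, and $\frac12[C]$ if such a circuit is unbalanced. By Lemma \ref{lem:generate} it contains $\bigoplus_B\Lambda_B$.

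Conversely, every value of $Q$ has the form \eqref{eq:crossing}, in which loop edges do not occur. Let $B$ be a block whose circuits are all balanced. Then $W_e-W_{\bar e}=\psi(e_-)-\psi(e_+)$ on $B$ for some function $\psi$, so $W_e-\psi(e_-)$ depends only on the underlying edge. It follows that changing the root changes the weights of all spanning trees of $B$ by the same amount.

A spanning tree of $\Gamma$ is an independent choice of a spanning tree in each block. So the minimal trees rooted at $x$ and at $y$ use the same sets of edges in $B$, and $P_{yx}=-P_{xy}$ on $B$. Hence the $B$-component of \eqref{eq:crossing} is integral.
\end{proof}

\section{Appendix: the adiabatic limit}

The adiabatic theorem of \cite{CKS} is proved using the self-adjointness of $H$. The standard contraction argument of Doeblin replaces it here.

\begin{prop}\label{prop:adiabatic}
Fix $\beta$ and $\gamma\in L\cM$. For every $\tau_D>0$ the master equation has a unique periodic solution $\rho$ of mass one. As $\tau_D\to\infty$, we have $\rho(t)-\pi(\gamma(t))=O(1/\tau_D)$ uniformly in $t$.
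\end{prop}

\begin{proof}
Let $X(t,t')$ be the evolution operator, which is a stochastic matrix. Along $\gamma$ the rates lie in a compact subset of $(0,\infty)$, and every vertex can be reached from every other. So there is $\delta>0$, independent of $t$ and $\tau_D$, that bounds all entries of $X(t+1/\tau_D,t)$ from below. This matrix contracts vectors of mass zero by the factor $1-\delta$ in the $\ell^1$ norm. On such vectors, therefore, $X(t,t')=O(e^{-c\tau_D(t-t')})$ for $t\ge t'$.

The difference $\xi=\rho-\pi$ has mass zero and must satisfy $\dot\xi=\tau_DH\xi-\dot\pi$. The only bounded solution on the real line is
\[
\xi(t)=-\int_{-\infty}^tX(t,t')\,\dot\pi(t')\,dt' .
\]
It is periodic, and it is $O(1/\tau_D)$.
\end{proof}

\end{document}
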